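\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\M}{\mathcal{M}}
\newcommand{\Tm}{T_{\max}}

\begin{document}
\title{On the Global Regularity of a Repulsion Keller--Segel System with a Logarithmic Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for a repulsion Keller--Segel system with a logarithmic sensitivity. Jiang proved that in three dimensions it has a global weak solution which, if the domain is convex, becomes smooth after a waiting time and converges exponentially to a constant. We give a short proof of a stronger statement: in every smooth bounded domain of dimension two or three, the classical solution is global, bounded and exponentially convergent. The proof uses one weighted energy inequality and one entropy identity. It requires no approximation, no compactness argument and no analysis of the linearized system.
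\end{abstract}

\section{Introduction}

Cells that sense a chemical may move toward it or away from it. In the first case, that of the classical Keller--Segel model, aggregation can end in blowup \cite{BBTW}. In the second case one expects the cells to spread out, but this is hard to prove when both equations are parabolic. For the basic repulsion model
\begin{equation*}
\rho_t-\Delta\rho=\nabla\cdot(\rho\nabla c),\qquad c_t-\Delta c+c=\rho,
\end{equation*}
with cell density $\rho$ and signal concentration $c$, Cie\'slak, Lauren\c{c}ot and Morales-Rodrigo \cite{CLM} obtained global classical solutions in two dimensions and weak ones in dimensions three and four. In three dimensions, eventual smoothness was proved in \cite{J19} and a regularity criterion in \cite{CFHS}. Global regularity for large data is still listed as open in \cite{LLM}.

Under the Weber--Fechner law, cells respond to the gradient of $\log c$. The corresponding problem, in a bounded domain $\Omega\subset\mathbb{R}^d$ with smooth boundary, is
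\begin{equation}\label{sys}
\begin{cases}
\rho_t-\Delta\rho=\nabla\cdot\big(\frac{\rho}{c}\nabla c\big), & x\in\Omega,\ t>0,\\
c_t-\Delta c+c=\rho, & x\in\Omega,\ t>0,\\
\partial_\nu\rho=\partial_\nu c=0, & x\in\partial\Omega,\ t>0,\\
\rho(x,0)=\rho_I(x),\quad c(x,0)=c_I(x), & x\in\Omega.
\end{cases}
\end{equation}
Jiang \cite[Theorem 1.1]{J20} showed that \eqref{sys} has a global classical solution if $d=2$ and a global weak solution if $d=3$. The main result of that paper \cite[Theorem 1.2]{J20} is that, for convex $\Omega\subset\mathbb{R}^3$, some weak solution is smooth and bounded after a time $\tau_0$ and converges exponentially to a constant. Its proof combines a volume-filling approximation, a compactness argument, decay estimates for the linearized system, and a stability theorem in scaling-invariant spaces that is uniform along the approximation. In two dimensions, Chen, Kong and Wang \cite{CKW} proved exponential convergence for any strength of repulsion. For the attractive counterpart of \eqref{sys} we refer to \cite{Win11,Fujie,Lan16,Le}.

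We now fix the notation. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\overline{\varphi}$ for the mean of $\varphi$ over $\Omega$, and $\lambda_1$ for the first positive eigenvalue of $-\Delta$ with Neumann boundary conditions. The initial data satisfy
\begin{equation}\label{ini}
\rho_I\in C(\overline\Omega),\quad c_I\in C^1(\overline\Omega),\qquad \rho_I\ge0,\quad \rho_I\not\equiv0,\quad c_I>0\ \text{ in }\overline\Omega,
\end{equation}
and $\M=\overline{\rho_I}$. The letter $C$ denotes positive constants that depend only on $\Omega$ and the initial data. A \emph{classical solution} on $[0,T)$ is a pair $\rho\ge0$, $c>0$ that satisfies \eqref{sys} pointwise, with
\begin{equation}\label{class}
\rho,c\in C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T)),\qquad c\in L^\infty_{\rm loc}([0,T);W^{1,4}(\Omega)).
\end{equation}
Weak solutions are understood as in \cite{J20}.

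\begin{definition}\label{defweak}
A pair $\rho\geq0$, $c>0$ is a global weak solution of \eqref{sys} if both functions are weakly continuous from $[0,\infty)$ to $L^1(\Omega)$, the fields $\nabla\rho$, $\nabla c$ and $\frac\rho c\nabla c$ are integrable on $\Omega\times(0,T)$ for every $T>0$, and
\begin{align*}
\int_\Omega(\rho(t)-\rho_I)\varphi+\int_0^t\!\!\int_\Omega\Big(\nabla\rho+\frac\rho c\nabla c\Big)\cdot\nabla\varphi&=0,\\
\int_\Omega(c(t)-c_I)\varphi+\int_0^t\!\!\int_\Omega\big(\nabla c\cdot\nabla\varphi-(\rho-c)\varphi\big)&=0
\end{align*}
for all $t\ge0$ and $\varphi\in W^{1,\infty}(\Omega)$.
\end{definition}

Our first result says that no singularity ever forms.

\begin{theorem}\label{TH1}
Let $d\in\{2,3\}$, let $\Omega\subset\mathbb{R}^d$ be a bounded domain with smooth boundary, and assume \eqref{ini}. Then \eqref{sys} has a unique global classical solution. It is smooth in $\overline\Omega\times(0,\infty)$, and the functions $\rho$, $c$ and $1/c$ are bounded there. It is also a global weak solution, and
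\begin{equation}\label{reg}
\rho\in L^2(0,T;H^1(\Omega)),\qquad c\in L^2(0,T;H^2(\Omega))\qquad\text{for all }T>0.
\end{equation}
\end{theorem}

The second result describes the large-time behavior. It does not assume convexity.

\begin{theorem}\label{TH2}
For all $t\ge1$, the solution of Theorem \ref{TH1} satisfies
\begin{align}
\|\rho(t)-\M\|_\infty+\|\nabla c(t)\|_\infty&\le Ce^{-\lambda_1t},\label{rate1}\\
\|c(t)-\M\|_\infty&\le Ce^{-\min\{\lambda_1,1\}t}.\label{rate2}
\end{align}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{J20} and the two-dimensional corollary of the latter. Indeed, \eqref{class} and \eqref{reg} imply the regularity asserted there, namely $\rho\in L^{5/4}(0,T;W^{1,5/4})$ and $c\in C([0,T];L^2)\cap L^{4/3}(0,T;H^2)\cap L^2(0,T;W^{2,3/2})$. The decay estimates of \cite{J20} are \eqref{rate1} and \eqref{rate2} for $t\ge\tau_0$, with any $\mu'<\lambda_1$ in place of $\lambda_1$. They therefore hold with $\tau_0=1$.

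\begin{remark}
In \cite{J20} the system is first displayed with a factor $\chi$ in the taxis term and a factor $\gamma$ in front of $c_t$. Both equal $1$ in the definition of weak solution to which the main theorem refers, and in all the proofs, so the problem treated there is \eqref{sys}. The stated rate is in fact false in general for $\gamma>1$, since $\overline c(t)-\M=(\overline{c_I}-\M)e^{-t/\gamma}$. We make no claim about other values of $\chi$ and $\gamma$. The auxiliary small-data result \cite[Theorem 1.3]{J20} is not needed here, and we do not reprove it for $d\ge4$.
\end{remark}

The idea is to replace the energy $\int_\Omega(\rho\log\rho+2|\nabla\sqrt c|^2)$ of \cite{J20}, which is too weak to give regularity when $d=3$, by
\begin{equation}\label{Y}
Y=16\int_\Omega\frac{\rho^2}{\sqrt c}+\int_\Omega\frac{|\nabla c|^4}{c^{5/2}}.
\end{equation}
Put $z=\rho/c$ and $f=|\nabla\log c|^2$. Because of the repulsive sign, the terms in $\nabla\rho\cdot\nabla c$ cancel in the derivative of the first integral. Only one bad term of top order is left, a multiple of $c^{3/2}z^2f$. The two integrals dissipate $c^{3/2}z^3$ and $c^{3/2}zf^2$ respectively, and the bad term is the geometric mean of these. The constants allow it to be absorbed, so $Y$ stays bounded. This bounds $\nabla\log c$ in $L^4(\Omega)$, which suffices because $4>d$. Convergence then follows from an entropy that contains no derivatives and hence produces no boundary terms.

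The ingredients have precedents. The integrals $\int_\Omega\rho^pc^{-q}$ were used for the attractive problem by Winkler \cite{Win11} and Fujie \cite{Fujie}. The sum $\int_\Omega\rho^2+\int_\Omega|\nabla c|^4$ is a common tool in three dimensions (see, e.g., \cite{Lan15}), and gradient integrals with singular weights appear in \cite{Win22}. The closest precedent we know for \eqref{Y} is Le's work on the attractive problem \cite{Le,Le2}, where $\int_\Omega\rho^pc^{-q}$ is coupled with a gradient integral. Combinations of $\int_\Omega\rho\log\rho$ and $\int_\Omega\rho\log c$, like our entropy, occur for instance in \cite{Lan16}. We thus claim no novelty for the form of either functional. What is new, to our knowledge, is that the estimate for \eqref{Y} closes for the repulsive system with arbitrary data.

Section 2 collects standard facts. Theorem \ref{TH1} is proved in Section 3 and Theorem \ref{TH2} in Section 4.

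\section{Local Existence and Preliminaries}

We use the usual estimates for the Neumann heat semigroup; see \cite[Lemma 1.3]{Win10} and \cite[Lemma 2.1]{Cao}. The third is the dual of the second.

\begin{lemma}\label{lmheat}
Let $1\le q\le p\le\infty$ and $\sigma=\frac d2(\frac1q-\frac1p)$. For all $t>0$, all $\varphi\in L^q(\Omega)$, and all $\psi\in C^1(\overline\Omega;\mathbb{R}^d)$ with $\psi\cdot\nu=0$ on $\partial\Omega$,
\begin{align}
\|e^{t\Delta}\varphi-\overline\varphi\|_p&\le C(1+t^{-\sigma})e^{-\lambda_1t}\|\varphi\|_q,\label{S1}\\
\|\nabla e^{t\Delta}\varphi\|_p&\le C(1+t^{-\frac12-\sigma})e^{-\lambda_1t}\|\varphi\|_q,\label{S2}\\
\|e^{t\Delta}\nabla\cdot\psi\|_p&\le C(1+t^{-\frac12-\sigma})e^{-\lambda_1t}\|\psi\|_q.\label{S3}
\end{align}
\end{lemma}

Next comes local existence. The lower bound for $c$ is due to Fujie \cite{Fujie}, and we include a proof.

\begin{lemma}\label{lmloc}
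Problem \eqref{sys} has a unique classical solution on a maximal interval $[0,\Tm)$. It is smooth and positive in $\overline\Omega\times(0,\Tm)$, and
\begin{equation}\label{crit}
\Tm<\infty\quad\Longrightarrow\quad\limsup_{t\nearrow\Tm}\big(\|\rho(t)\|_\infty+\|c(t)\|_{W^{1,4}(\Omega)}\big)=\infty.
\end{equation}
Moreover, there is $c_*>0$ such that for all $t<\Tm$
\begin{equation}\label{basic}
\overline\rho(t)=\M,\qquad \overline c(t)=\M+(\overline{c_I}-\M)e^{-t},\qquad \|c(t)\|_{3/2}\le C,\qquad c\ge c_*.
\end{equation}
\end{lemma}

\begin{proof}
Replace $1/c$ in \eqref{sys} by $S(c)$, where $S\in C^\infty(\mathbb{R})$. Since $4>d$, \cite[Lemma 3.1]{BBTW} gives a unique maximal nonnegative solution in the class \eqref{class}, and it satisfies \eqref{crit}.

The following argument applies to any such $S$, and also to $S(c)=1/c$. Integrating the equations gives the two means in \eqref{basic}. Furthermore,
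\begin{equation}\label{duh}
c(t)=e^{-t}e^{t\Delta}c_I+\int_0^te^{-s}e^{s\Delta}\rho(t-s)\,ds.
\end{equation}
Estimate \eqref{S1} with $(q,p)=(1,\frac32)$, for which $\sigma=\frac d6<1$, now bounds $\|c(t)\|_{3/2}$. With $(q,p)=(1,\infty)$ it provides $s_0=s_0(\Omega)$ such that $e^{s\Delta}\rho(t-s)\ge\M/2$ whenever $s_0\le s\le t$. Using the first term of \eqref{duh} if $t\le s_0+1$, and the integral over $(s_0,s_0+1)$ otherwise, we get
\[
c\ge c_*:=e^{-s_0-1}\min\big\{\min c_I,\ \M/2\big\}.
\]

As $c_*$ does not depend on $S$, we may choose $S(c)=1/c$ for $c\ge c_*$. The modified problem and \eqref{sys} then have the same solutions. Smoothness for $t>0$ follows from Schauder theory, and $\rho>0$ from the strong maximum principle and Hopf's lemma.
\end{proof}

Two elementary inequalities will handle the boundary. The first is \cite[Lemma 4.2]{MS}, and combining it with a trace inequality is a standard device, also used in \cite{J20}.

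\begin{lemma}\label{lmbd}
If $w\in C^2(\overline\Omega)$ and $\partial_\nu w=0$ on $\partial\Omega$, then $\partial_\nu|\nabla w|^2\le C|\nabla w|^2$ on $\partial\Omega$. If $0\le\varphi\in C^1(\overline\Omega)$, then $\int_{\partial\Omega}\varphi\le C\int_\Omega(\varphi+|\nabla\varphi|)$.
\end{lemma}

\begin{proof}
Extend $\nu$ to a smooth vector field $n$ on $\overline\Omega$. Differentiating $\nabla w\cdot n=0$ along the tangent vector $\nabla w$ gives $\partial_\nu|\nabla w|^2=-2\nabla w\cdot(Dn)\nabla w$ on $\partial\Omega$. For the second claim, apply the divergence theorem to $\varphi n$.
\end{proof}

\section{Existence of Global Solutions}

\subsection{The Weighted Energy Inequality}

For $0<t<\Tm$ we set
\[
w=\log c,\qquad z=\frac\rho c,\qquad a=\frac{\nabla\rho}{c},\qquad b=\nabla w,\qquad f=|b|^2.
\]
Then $\nabla z=a-zb$, and $b\cdot\nu=0$ on $\partial\Omega$. The second equation of \eqref{sys} becomes
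\begin{equation}\label{weq}
w_t=\Delta w+f+z-1.
\end{equation}
Since $f_t=2b\cdot\nabla w_t$ and $2b\cdot\nabla\Delta w=\Delta f-2|\nabla^2w|^2$, it follows that
\begin{equation}\label{feq}
f_t=\Delta f-2|\nabla^2w|^2+2b\cdot\nabla f+2a\cdot b-2zf.
\end{equation}
In this notation $Y=16F+G$, where $F=\int_\Omega c^{3/2}z^2$ and $G=\int_\Omega c^{3/2}f^2$.

\begin{lemma}\label{lmid}
On $(0,\Tm)$ we have
\begin{align}
F'&=\int_\Omega c^{3/2}\Big(-2|a|^2+\tfrac14z^2f-\tfrac12z^3+\tfrac12z^2\Big),\label{Fid}\\
G'&=\int_\Omega c^{3/2}\Big(-2|\nabla f|^2-4f|\nabla^2w|^2-2f\,b\cdot\nabla f-\tfrac34f^3\nonumber\\
&\hspace{6em}+4f\,a\cdot b-\tfrac52zf^2-\tfrac32f^2\Big)+2\int_{\partial\Omega}c^{3/2}f\,\partial_\nu f.\label{Gid}
\end{align}
\end{lemma}

\begin{proof}
We differentiate $F=\int_\Omega\rho^2c^{-1/2}$, insert \eqref{sys} and integrate by parts:
\begin{align*}
F'&=-2\int_\Omega\nabla(\rho c^{-1/2})\cdot(\nabla\rho+\rho b)+\frac12\int_\Omega\nabla(\rho^2c^{-3/2})\cdot\nabla c-\frac12\int_\Omega\rho^2c^{-3/2}(\rho-c)\\
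&=\int_\Omega c^{3/2}\Big(-(2a-zb)\cdot(a+zb)+\big(za-\tfrac34z^2b\big)\cdot b-\tfrac12z^2(z-1)\Big).
\end{align*}
The terms in $a\cdot b$ cancel, which leaves \eqref{Fid}.

Next, $G'=\int_\Omega c^{3/2}(2ff_t+\frac32f^2w_t)$, and we insert \eqref{weq} and \eqref{feq}. As $\nabla c^{3/2}=\frac32c^{3/2}b$, the two terms with a Laplacian are
\begin{align*}
2\int_\Omega c^{3/2}f\Delta f&=-\int_\Omega c^{3/2}\big(2|\nabla f|^2+3f\,b\cdot\nabla f\big)+2\int_{\partial\Omega}c^{3/2}f\,\partial_\nu f,\\
\frac32\int_\Omega c^{3/2}f^2\Delta w&=-\int_\Omega c^{3/2}\big(3f\,b\cdot\nabla f+\tfrac94f^3\big).
\end{align*}
The other terms add up to
\[
\int_\Omega c^{3/2}\Big(-4f|\nabla^2w|^2+4f\,b\cdot\nabla f+4f\,a\cdot b-4zf^2+\tfrac32f^2(f+z-1)\Big).
\]
The sum of these three expressions is \eqref{Gid}.
\end{proof}

\begin{lemma}\label{lmkey}
On $(0,\Tm)$ we have $Y'+Y\le C\int_\Omega c^{3/2}$.
\end{lemma}

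\begin{proof}
From $\nabla f=2(\nabla^2w)b$ we get $|\nabla f|^2\le4f|\nabla^2w|^2$. Young's inequality gives
\[
-2f\,b\cdot\nabla f\le2|\nabla f|^2+\tfrac12f^3,\qquad
4f\,a\cdot b\le32|a|^2+\tfrac18f^3,\qquad
4z^2f\le2z^3+2zf^2.
\]
We add $16$ times \eqref{Fid} to \eqref{Gid}, use these four inequalities, and discard the remaining terms $-\frac12zf^2-\frac32f^2$. The result is
\[
Y'\le\int_\Omega c^{3/2}\Big(-|\nabla f|^2-\tfrac18f^3-6z^3+8z^2\Big)+2\int_{\partial\Omega}c^{3/2}f\,\partial_\nu f.
\]
By Lemma \ref{lmbd} with $\varphi=c^{3/2}f^2$, the boundary term is at most
\[
C\int_{\partial\Omega}c^{3/2}f^2\le C\int_\Omega c^{3/2}\big(f^2+f^{5/2}+f|\nabla f|\big)\le\int_\Omega c^{3/2}\big(|\nabla f|^2+Cf^2+Cf^{5/2}\big).
\]
Therefore
\[
Y'+Y\le\int_\Omega c^{3/2}\Big(24z^2-6z^3+Cf^2+Cf^{5/2}-\tfrac18f^3\Big),
\]
and the expression in parentheses is bounded above for $z,f\ge0$.
\end{proof}

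\subsection{Proof of Theorem \ref{TH1}}

By \eqref{class} and $c\ge c_*$, the function $Y$ is bounded near $t=0$. Lemma \ref{lmkey} and the bound for $\|c\|_{3/2}$ in \eqref{basic} then show that $Y\le C$ on $(0,\Tm)$. In particular,
\begin{equation}\label{b4}
\|b(t)\|_4^4\le c_*^{-3/2}G(t)\le C\qquad\text{for }0<t<\Tm.
\end{equation}

A bound for $\rho$ follows in the usual way (cf.\ \cite[Lemma 3.2]{BBTW}). Fix $T<\Tm$ and let $K$ be the maximum of $\rho$ on $\overline\Omega\times[0,T]$. H\"older's inequality, \eqref{b4} and the conservation of mass give
\[
\|\rho b\|_{7/2}\le\|\rho\|_{28}\|b\|_4\le CK^{27/28}\qquad\text{on }(0,T].
\]
We apply \eqref{S3} with $(q,p)=(\frac72,\infty)$ to the formula
\[
\rho(t)=e^{t\Delta}\rho_I+\int_0^te^{(t-s)\Delta}\nabla\cdot(\rho b)(s)\,ds.
\]
Since $\frac12+\frac d7<1$, this yields
\[
K\le\|\rho_I\|_\infty+CK^{27/28}\int_0^\infty\big(1+s^{-\frac12-\frac d7}\big)e^{-\lambda_1s}\,ds\le C+CK^{27/28}.
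\]
Hence $K\le C$, independently of $T$. By \eqref{duh} the function $c$ is bounded as well, and by \eqref{b4} the gradient $\nabla c=cb$ is bounded in $L^4(\Omega)$. So \eqref{crit} forces $\Tm=\infty$. We also note that $z\le\rho/c_*$ is bounded.

It remains to prove \eqref{reg}. Let $y=\|\rho-\M\|_2^2+\|\nabla c\|_2^2$, which is a bounded function of $t$. Testing the two equations of \eqref{sys} with $\rho-\M$ and $-\Delta c$ and adding, we obtain
\begin{equation}\label{yid}
\tfrac12y'+\|\nabla\rho\|_2^2+\|\Delta c\|_2^2+\|\nabla c\|_2^2=\int_\Omega(1-z)\nabla\rho\cdot\nabla c.
\end{equation}
The right-hand side is at most $\frac12\|\nabla\rho\|_2^2+C$. Integration in time and the elliptic estimate
\begin{equation}\label{ell}
\|c-\overline c\|_{H^2(\Omega)}\le C\|\Delta c\|_2
\end{equation}
give \eqref{reg}. The three fields in Definition \ref{defweak} are therefore square integrable on $\Omega\times(0,T)$. The two identities there follow by testing \eqref{sys} with $\varphi$ on $\Omega\times(s,t)$ and letting $s\searrow0$. \qed

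\section{Exponential Stabilization}

\subsection{The Entropy Identity}

Let $h(s)=s\log s-s+1$, with $h(0)=1$. From $\log s\le s-1$, $h(1)=h'(1)=0$ and $h''(s)=1/s$ we see that, for every $R\ge1$,
\begin{equation}\label{hb}
\frac{(s-1)^2}{2R}\le h(s)\le(s-1)^2\qquad\text{for }0\le s\le R.
\end{equation}
We define
\[
H=\int_\Omega\Big(\M\,h\Big(\frac\rho\M\Big)+c\,h(z)\Big).
\]

\begin{lemma}\label{lment}
For $t>0$ we have
\begin{equation}\label{Hid}
H'=-2\int_\Omega\frac{|\nabla\rho|^2}{\rho}-\int_\Omega c(z-1)^2.
\end{equation}
Consequently, there is $\kappa>0$ such that $\|z(t)-1\|_3\le Ce^{-\kappa t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Since mass is conserved, $H$ differs from $\int_\Omega(2\rho\log\rho-\rho w+c)$ by a constant, and
\[
H'=\int_\Omega(2\log\rho-w)\rho_t+\int_\Omega(1-z)c_t.
\]
Integrating by parts, we find
\begin{align*}
\int_\Omega(2\log\rho-w)\rho_t&=-\int_\Omega\Big(\frac{2\nabla\rho}\rho-b\Big)\cdot(\nabla\rho+\rho b)=\int_\Omega\Big(-\frac{2|\nabla\rho|^2}{\rho}-\nabla\rho\cdot b+\rho f\Big),\\
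\int_\Omega(1-z)c_t&=\int_\Omega\big(\nabla z\cdot\nabla c-c(z-1)^2\big)=\int_\Omega\big(\nabla\rho\cdot b-\rho f-c(z-1)^2\big).
\end{align*}
The sum is \eqref{Hid}.

The upper bound in \eqref{hb}, Poincar\'e's inequality and the boundedness of $\rho$ give
\[
H\le\frac1\M\|\rho-\M\|_2^2+\int_\Omega c(z-1)^2\le-CH'.
\]
Thus $H$ decays exponentially. Since $z$ is bounded and $c\ge c_*$, the lower bound in \eqref{hb} gives $\|z-1\|_3^3\le C\|z-1\|_2^2\le CH$.
\end{proof}

\subsection{Proof of Theorem \ref{TH2}}

We first obtain the rate in $L^2(\Omega)$. By Sobolev's inequality and \eqref{ell}, we have $\|\nabla c\|_6\le C\|\Delta c\|_2$. Hence, by Lemma \ref{lment}, the right-hand side of \eqref{yid} is at most
\[
\|z-1\|_3\|\nabla\rho\|_2\|\nabla c\|_6\le\eta(t)\big(\|\nabla\rho\|_2^2+\|\Delta c\|_2^2\big),\qquad\text{where }\eta(t)=Ce^{-\kappa t}.
\]
Expansion in Neumann eigenfunctions shows that $\|\nabla\rho\|_2^2+\|\Delta c\|_2^2\ge\lambda_1y$. So as soon as $\eta(t)\le1$, identity \eqref{yid} gives
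\[
y'\le-2\lambda_1(1-\eta)y.
\]
Since $\eta$ is integrable and $y$ is bounded, it follows that $y(t)\le Ce^{-2\lambda_1t}$ for all $t\ge0$.

To pass to $L^\infty(\Omega)$, put $N_p(t)=\|\rho(t)-\M\|_p+\|\nabla c(t)\|_p$. For $t\ge\frac12$ and $t'=t-\frac12$ we have
\begin{align*}
\rho(t)-\M&=e^{\frac12\Delta}(\rho(t')-\M)+\int_{t'}^te^{(t-s)\Delta}\nabla\cdot(z\nabla c)(s)\,ds,\\
\nabla c(t)&=e^{-\frac12}\nabla e^{\frac12\Delta}\big(c(t')-\overline c(t')\big)+\int_{t'}^te^{-(t-s)}\nabla e^{(t-s)\Delta}(\rho(s)-\M)\,ds.
\end{align*}
Let $(q,p)$ be $(2,4)$ or $(4,\infty)$. In both cases $\frac12+\sigma=\frac12+\frac d8<1$, so the singularities in \eqref{S2} and \eqref{S3} are integrable. Lemma \ref{lmheat}, the boundedness of $z$ and Poincar\'e's inequality therefore give
\[
N_p(t)\le C\sup_{t-\frac12\le s\le t}N_q(s).
\]
Applying this twice, we obtain for $t\ge1$
\[
N_\infty(t)\le C\sup_{t-1\le s\le t}N_2(s)\le Ce^{-\lambda_1t},
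\]
which is \eqref{rate1}. Finally, by \eqref{basic},
\[
\|c(t)-\M\|_\infty\le\|c(t)-\overline c(t)\|_\infty+|\overline c(t)-\M|\le C\|\nabla c(t)\|_\infty+|\overline{c_I}-\M|e^{-t},
\]
and \eqref{rate2} follows. \qed

\end{document}
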